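# The unitary inversion operator for small representations of conformal groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the integral kernel of the unitary inversion operator on $L^2(\mathcal O)$ for every non-zero, non-open orbit $\mathcal O$ of the structure group of a simple real Jordan algebra. The kernel is a Bessel integral over a Peirce subalgebra. For the minimal orbit we evaluate it in terms of classical Bessel functions in all cases, including $E_{7(7)}$ and $E_7(\mathbb C)$, and we decide exactly when it is locally integrable. This answers two questions of T. Kobayashi.

## Introduction

### Small representations

Let $V$ be a simple real Jordan algebra, $L$ the identity component of its structure group, and $\widetilde G$ the simply connected cover of its conformal group. For a non-zero, non-open $L$-orbit $\mathcal O\subseteq V$, the group $L\ltimes V$ acts on $L^2(\mathcal O)$ by elementary formulas. With one family of exceptions, this action extends to a unitary representation $\pi$ of $\widetilde G$. For the minimal orbit, $\pi$ is the representation constructed uniformly by J. Möllers [Möl10], see also [HKM14].

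To know $\pi$ on the whole group one needs one more operator, the *unitary inversion operator* $\mathcal F_{\mathcal O}$. It is computed on radial functions in [Möl10, Theorem 2.4.3], where the full kernel is left open. Kobayashi [Kob13, Problem 6.1 and Question 6.2] asked the following for the minimal orbit.

**Questions.**

1. What is the integral kernel of $\mathcal F_{\mathcal O}$?
2. For a minimal representation, is the kernel locally integrable only if $\pi$ is a highest or lowest weight representation?

The closest earlier results are these.

- T. Kobayashi and G. Mano [KM11] answered both questions for $\mathrm O(p+1,q+1)$.
- For euclidean $V$, the kernel was found in [HKMØ12] for the minimal orbit, and in [Möl13] for all positive semidefinite orbits.
- N. Gurevich and D. Kazhdan [GK25] treated even orthogonal groups over non-archimedean fields. For $V=\mathbb R^{p,q}$ our formula has the same shape as theirs.
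- J. Getz, C.-H. Hsu and S. Leslie [GHL] gave formulas for the Braverman–Kazhdan transforms on highest weight cones of split groups. Several minimal orbits are such cones. Those transforms are defined by normalized intertwining operators, and we do not use or prove a comparison with $\mathcal F_{\mathcal O}$.

### Bessel kernels

We answer the first question for all non-open orbits, not only the minimal one. Let $\mathcal O=L\cdot b$ with $b=\pm c_1\pm\dots\pm c_k$ in a Jordan frame, put $c=c_1+\dots+c_k$, and let $V_1=P(c)V$. In the notation of Section 1, the kernel is (see Theorem 2.5)
$$K(gb,y)=(2\pi)^{-kn/r_0}\int_{V_1}e^{-i(b|a)-i(g^*y|a^{-1})}\,\zeta(a)\,\Delta(a)^{-kd/2}\,da,\qquad g\in L .$$
Here $\Delta$ is a normalized absolute determinant, $\zeta$ is an explicit phase, and the integral is summed by Abel's method. This covers the non-euclidean orbits of higher rank and the indefinite orbits of euclidean algebras.

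For $k=1$ we evaluate the integral (see Theorems 3.3 and 3.4). For example, for the minimal representation of $E_{7(7)}$,
$$K(x,y)=(2\pi)^{-8}\Big(t_+^{-3/2}J_3\big(2\sqrt{t_+}\big)-\tfrac12\delta(t)+\delta'(t)-\delta''(t)\Big)\Big|_{t=(x|y)} .$$

We then show that the kernel on the minimal orbit is locally integrable if and only if $V$ is euclidean or $d<4m$, where $d$ and $m$ are the dimensions of the off-diagonal and diagonal Peirce spaces (see Theorem 3.6). So the second question has a positive answer for reduced Jordan algebras outside type $A$. Among the complex groups outside type $A$, the exceptions are exactly $\mathrm{Sp}(N,\mathbb C)$ and $\mathrm{SO}(7,\mathbb C)$.

### Outline of the paper

Section 1 introduces coordinates on $\mathcal O$. In Section 2 we write the inversion as a product of commuting partial inversions. Some of them act by partial Fourier transforms. This step uses the Stone–von Neumann argument familiar from the work of R. Howe [How82] and of D. Kazhdan and G. Savin [KS90]. The remaining ones are controlled by a functional equation, and Fourier inversion on $V_1$ then gives the kernel. Section 3 treats the minimal orbit. For $k\ge2$ we do not evaluate the Bessel integral further.

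## 1. Jordan theory

### 1.1 Jordan algebras

The facts in this subsection can be found in [Möl10, Chapter 1 and Appendix A].

Let $V$ be a simple real Jordan algebra of dimension $n$ and rank $r$, with unit $e$ and Cartan involution $\alpha$. We assume that the fixed subalgebra $V^+$ is simple of rank $r_0\ge2$. Fix a Jordan frame $c_1,\dots,c_{r_0}$ in $V^+$ with Peirce spaces $V_{ij}$, and put
$$m=\dim V_{ii},\qquad d=\dim V_{ij},\qquad d_0=\dim(V_{ij}\cap V^+)\quad(i\ne j),\qquad \kappa=\tfrac d2-m .$$
Then $n/r_0=m+(r_0-1)d/2$. For euclidean $V$ we have $m=1$ and $d=d_0$. The non-euclidean algebras, with their conformal algebras $\mathfrak g$, are the following.

| $V$ | $\mathfrak g$ | $m$ | $d$ | $\kappa$ |
|---|---|---|---|---|
| $M(N,\mathbb R)$ | $\mathfrak{sl}(2N,\mathbb R)$ | 1 | 2 | 0 |
| $\mathrm{Skew}(2N,\mathbb R)$ | $\mathfrak{so}(2N,2N)$ | 1 | 4 | 1 |
| $\mathrm{Herm}(3,\mathbb O_s)$ | $\mathfrak e_{7(7)}$ | 1 | 8 | 3 |
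| $\mathbb R^{p,q}$, $p,q\ge2$ | $\mathfrak{so}(p+1,q+1)$ | 1 | $p+q-2$ | $\frac{p+q-4}2$ |
| $\mathrm{Sym}(N,\mathbb C)$ | $\mathfrak{sp}(N,\mathbb C)$ | 2 | 2 | $-1$ |
| $M(N,\mathbb C)$ | $\mathfrak{sl}(2N,\mathbb C)$ | 2 | 4 | 0 |
| $\mathrm{Skew}(2N,\mathbb C)$ | $\mathfrak{so}(4N,\mathbb C)$ | 2 | 8 | 2 |
| $\mathrm{Herm}(3,\mathbb O)_{\mathbb C}$ | $\mathfrak e_7(\mathbb C)$ | 2 | 16 | 6 |
| $\mathbb C^N$, $N\ge3$ | $\mathfrak{so}(N+2,\mathbb C)$ | 2 | $2N-4$ | $N-4$ |
| $\mathrm{Sym}(2N,\mathbb C)\cap M(N,\mathbb H)$ | $\mathfrak{sp}(N,N)$ | 3 | 4 | $-1$ |
| $M(N,\mathbb H)$ | $\mathfrak{sl}(2N,\mathbb H)$ | 4 | 8 | 0 |

In this table $d=2d_0$, except for $\mathbb R^{p,q}$, where $2d_0-d=q-p$. In all cases $d\ge m$.

We use the forms
$$\tau(x,y)=\tfrac{r_0}{r}\operatorname{tr}(xy),\qquad (x|y)=\tau(x,\alpha y),$$
so that $|c_i|=1$. For $m>1$ these are half the forms of [Möl10], and the two $L^2$-models differ by the dilation $x\mapsto2x$. The adjoints for $\tau$ and $(\cdot|\cdot)$ are written $T^\#$ and $T^*$. Lebesgue measures are normalized by $(\cdot|\cdot)$.

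Let $L(x)$ be multiplication by $x$, let $P(x)=2L(x)^2-L(x^2)$, and let $x\Box y=L(xy)+[L(x),L(y)]$. Then
$$(x\Box y)z=(z\Box y)x,\qquad (x\Box y)^\#=y\Box x,\qquad P(gx)=gP(x)g^\#\quad(g\in L).\tag{1.1}$$
Moreover $x\Box c_j=c_i\Box x$ for $x\in V_{ij}$ with $i\ne j$. If $c$ is an idempotent with $cx=x$ and $cy=0$, then $x\Box y=0$.

We write $\mathfrak l$ for the Lie algebra of $L$, put $K_L=L\cap\mathrm O(V)$, and put $\chi(g)=(\operatorname{Det}g)^{r_0/n}$. The polar decomposition reads $V=K_L\sum_i\mathbb Rc_i$ (see [Loo77]).

### 1.2 Orbits and equivariant measures

Every non-zero, non-open orbit has the form
$$\mathcal O=L\cdot b,\qquad b=\pm c_1\pm\dots\pm c_k,\qquad 1\le k<r_0 .$$
It carries a measure $\mu$, unique up to a scalar, with $\mu(gA)=\chi(g)^{kd/2}\mu(A)$ (see [Möl10, Theorem 1.5.10] and [Sah92]).

Put $c=c_1+\dots+c_k$, and let $V_1,V_{1/2},V_0$ be the eigenspaces of $L(c)$. The operator $P(c)$ is the orthogonal projection onto $V_1$. We have
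$$V_{1/2}=\bigoplus_{i>k}W_i,\qquad W_i=\bigoplus_{l\le k}V_{li},\qquad\dim W_i=kd,$$
and we write $v_i$ for the $W_i$-component of $v\in V_{1/2}$.

Let $\mathfrak l_1$ be the span of $V_1\Box V_1$. It annihilates $V_0$, commutes with $L(c_i)$ for $i>k$, and restricts to the structure algebra of $V_1$. Let $K_1$ be the connected group generated by the skew-symmetric elements of $\mathfrak l_1$. By the polar decomposition of $V_1$, every $a\in V_1$ can be written as
$$a=h\sum_{l\le k}t_lc_l,\qquad h\in K_1,\ t_l\in\mathbb R .\tag{1.2}$$
Put $\Delta(a)=\prod_l|t_l|$. The element $a$ lies in the set $V_1^\times$ of invertible elements of $V_1$ if and only if $\Delta(a)\ne0$. In that case $a^{-1}=h^{-\#}\sum t_l^{-1}c_l$.

Define a symmetric bilinear form on $V_{1/2}$ by
$$B_a(v,w)=2\tau(av,w).$$
The spaces $W_i$ are mutually orthogonal for $B_a$.

**Lemma 1.1.** *For $a\in V_1^\times$ as in (1.2), the restriction of $B_a$ to $W_i$ has absolute determinant $\Delta(a)^d$ and signature*
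$$\sigma(a)=(2d_0-d)\sum_l\operatorname{sgn}t_l .$$

*Proof.* For $v\in W_i$, associativity of $\tau$ gives $B_a(v,v)=2\tau(P(v)a,c_i)$. An element $h\in K_1$ fixes $c_i$, so (1.1) yields $B_{ha}(v,v)=B_a(h^\#v,h^\#v)$. Since $h^\#$ acts orthogonally on $W_i$, we may assume $h=1$. Then $B_a=t_l\tau$ on $V_{li}$, and $\tau$ has type $(d_0,d-d_0)$ there. ∎

In particular $\Delta$ is well defined, and so is $\operatorname{sgn}a=\sum_l\operatorname{sgn}t_l$ if $d\ne2d_0$. We put
$$\sigma=\sigma(b),\qquad \zeta(a)=e^{i\pi\sigma\operatorname{sgn}(a)/4},$$
with $\zeta=1$ if $\sigma=0$.

For $v\in V_{1/2}$ put $T_v=2\,v\Box c$. These operators form the $(-\frac12)$-eigenspace of $\operatorname{ad}L(c)$ in $\mathfrak l$. The only other eigenvalues are $0$ and $\frac12$ (see [Möl10, Proposition 1.4.6]), so the $T_v$ commute. For $x_1\in V_1$, formula (1.1) gives
$$\gamma(x_1,v):=e^{T_v}x_1=x_1+2vx_1+2(e-c)\big(v(vx_1)\big).\tag{1.3}$$
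Put $\Omega_1=\mathcal O\cap V_1^\times$. This set is open in $V_1$, because $\mathfrak l_1a\supseteq P(a)V_1=V_1$ for $a\in V_1^\times$.

**Lemma 1.2.**

1. *The map $\gamma$ is a diffeomorphism from $\Omega_1\times V_{1/2}$ onto $\mathcal O'=\{x\in\mathcal O:P(c)x\in V_1^\times\}$, and $\mathcal O\setminus\mathcal O'$ is a null set.*
2. *In these coordinates $d\mu=\phi(x_1)\,dx_1\,dv$ with $\phi$ smooth and positive.*
3. *The function $R\mapsto\mu(\{|x|\le R\})$ is finite and grows polynomially.*

*Proof.* (1) Let $x\in\mathcal O'$ and $x_1=P(c)x$. By Lemma 1.1, $L(x_1)$ is invertible on $V_{1/2}$. Hence there is exactly one $v$, depending smoothly on $x$, such that $e^{-T_v}x=x_1+x_0$ with $x_0\in V_0$. The space $P(x_1+x_0)V$ contains $V_1\oplus P(x_0)V_0$. By (1.1) its dimension is $\dim P(b)V=\dim V_1$. Thus $P(x_0)V_0=0$, and so $x_0=0$. Finally, $\mathcal O\setminus\mathcal O'$ is a proper analytic subset of the connected manifold $\mathcal O$.

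(2) The measure $\mu$ has a smooth positive density. It is invariant under the maps $e^{T_w}$, which translate $v$.

(3) The function $\phi$ is $K_1$-invariant. For $g=\exp(tL(c_l))$ with $l\le k$ we have $g\gamma(x_1,v)=\gamma(gx_1,g^{-1}v)$. Comparing Jacobians gives
$$\phi(gx_1)=e^{t\beta}\phi(x_1),\qquad \beta=(r_0-k+1)\tfrac d2-m\ge0 .$$
So $\phi\le\mathrm{const}\cdot\Delta^\beta$ by (1.2). Hence $U=\gamma(\Omega_1\times\{|v|<1\})$ meets the unit ball in a set of finite measure.

Every $g\in L$ near $1$ is of the form $e^{T_v}q$ with $|v|<1$ and $qV_1=V_1$. Therefore $g\Omega_1\subseteq U$. Since $\mathcal O=K_L\Omega_1$ and $K_L$ is compact, finitely many $K_L$-translates of $U$ cover $\mathcal O$. So the unit ball has finite measure, and homogeneity of $\mu$ finishes the proof. ∎

**We normalize $\mu$ by $\phi(b)=1$.** Equivalently, $\mu$ agrees at $b$ with the euclidean surface measure of $\mathcal O$.

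The group $L\ltimes V$ acts unitarily on $L^2(\mathcal O)=L^2(\mathcal O,\mu)$ by
$$\rho(n_a)f(x)=e^{i(x|a)}f(x),\qquad \rho(g)f(x)=\chi(g)^{kd/4}f(g^*x).$$
We also put $\rho(\alpha)f=f\circ\alpha$.

### 1.3 The conformal algebra

The conformal algebra $\mathfrak g=\mathfrak n+\mathfrak l+\overline{\mathfrak n}$ consists of the triples $(u,T,v)\in V\times\mathfrak l\times V$, with bracket
$$[X_1,X_2]=\big(T_1u_2-T_2u_1,\ [T_1,T_2]+2u_1\Box v_2-2u_2\Box v_1,\ T_2^\#v_1-T_1^\#v_2\big).\tag{1.4}$$
Let $\widetilde G$ be the simply connected group with Lie algebra $\mathfrak g$, and put $n_a=\exp(a,0,0)$. Elements of $L$ are lifted to the analytic subgroup with Lie algebra $\mathfrak l$ without change of notation.

The elements $E_i=(c_i,0,0)$ and $F_i=(0,0,c_i)$ generate $r_0$ commuting copies of $\mathfrak{sl}(2,\mathbb R)$. Put
$$j_i=\exp\tfrac\pi2(E_i-F_i),\qquad j_c=j_1\cdots j_k,\qquad j=j_1\cdots j_{r_0}.$$

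For $u\in V_1$, the operator $\operatorname{ad}(c,0,-c)$ kills $(u,0,-u)$, sends $(u,0,u)$ to $(0,4L(u),0)$, and sends $(0,L(u),0)$ to $-(u,0,u)$. Hence $\operatorname{Ad}(j_c)$ interchanges $(u,0,0)$ and $(0,0,-u)$. The same holds with $e$ in place of $c$. Taking brackets we obtain
$$\operatorname{Ad}(j_c)T=-T^\#\quad(T\in\mathfrak l_1),\qquad \operatorname{Ad}(j)T=-T^\#\quad(T\in\mathfrak l).\tag{1.5}$$

For $w\in V_{1/2}$ put $U_w=(\alpha w,0,0)$ and $S_w=(0,T_w^*,0)$, where $T_w^*=2\,c\Box\alpha w$. Together with $(V_1,0,0)$ these elements span a subalgebra $\mathfrak u\subseteq\mathfrak n+\mathfrak l$. For $i>k$, both $E_i$ and $F_i$ commute with $(V_1,0,0)$, and (1.4) gives
$$[E_i,S_w]=-U_{w_i},\qquad [F_i,U_w]=-S_{w_i},\qquad [E_i,U_w]=[F_i,S_w]=0 .\tag{1.6}$$
By (1.3), in the coordinates $(x_1,v)$ and for $a\in V_1$, $i>k$, we have
$$d\rho(a,0,0)=i(x_1|a),\quad d\rho(U_w)=iB_{x_1}(v,w),\quad d\rho(S_w)=\partial_w,\quad d\rho(E_i)=\tfrac i2B_{x_1}(v_i,v_i).\tag{1.7}$$

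## 2. The unitary inversion operator

A unitary representation $\pi$ of $\widetilde G$ on $L^2(\mathcal O)$ *extends* $\rho$ if $\pi(\exp X)=\rho(\exp X)$ for all $X\in\mathfrak n+\mathfrak l$.

**Fact.** *An extension exists unless $V\cong\mathbb R^{p,q}$ with $p,q\ge2$ and $p+q$ odd.*

This is proved in [Sah92] for euclidean $V$, in [KØ03] for $\mathbb R^{p,q}$, and in [DS99, DS03] for the other algebras. For $b=c_1$ it is [Möl10, Theorem 2.1.12].

From now on $\pi$ is any extension of $\rho$. We use no other property of $\pi$. Put
$$\mathcal F_{\mathcal O}=e^{-i\pi r_0\sigma/4}\rho(\alpha)\pi(j).$$
For $b=c_1$ this is the operator of [Möl10, Section 2.4], up to the sign $(-1)^{(p-q)/2}$ when $V=\mathbb R^{p,q}$ with $p>q$. By (1.5),
$$\mathcal F_{\mathcal O}\,\rho(g)=\rho(g^{-*})\,\mathcal F_{\mathcal O}\qquad(g\in L).\tag{2.1}$$

### 2.1 Partial inversions

Fix $i>k$, and let $D_{x_1}$ be the Laplacian of the form $B_{x_1}$ on $W_i$. The operators $\frac i2B_{x_1}(v_i,v_i)$ and $\frac i2D_{x_1}$ generate the oscillator representation of $\widetilde{\mathrm{SL}}(2,\mathbb R)$ on $L^2(W_i)$ (see [Fol89, Chapter 4]). Treating the other variables as parameters, we obtain a representation $\omega$ on $L^2(\mathcal O)$.

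**Proposition 2.1.** *On the subgroup generated by $E_i$ and $F_i$ we have $\pi=\omega$. In particular,*
$$\pi(j_i)f(x_1,v)=\frac{e^{i\pi\sigma(x_1)/4}\Delta(x_1)^{d/2}}{(2\pi)^{kd/2}}\int_{W_i}e^{iB_{x_1}(v_i,w)}f(x_1,v-v_i+w)\,dw.\tag{2.2}$$

*Proof.* The operators $\frac i2B_{x_1}(v_i,v_i)$ and $\frac i2D_{x_1}$ satisfy the relations (1.6) with the operators (1.7). Hence $\omega(g)$ and $\pi(g)$ induce the same automorphism of $\rho(\exp\mathfrak u)$, and $C(g)=\omega(g)^{-1}\pi(g)$ commutes with $\rho(\exp\mathfrak u)$.

The functions $e^{i(x_1|a)+iB_{x_1}(v,w)}$ separate points, so $C(g)$ is a multiplication operator. It commutes with translations in $v$, so the multiplier depends only on $x_1$. Therefore $C(g)$ commutes with $\omega$, and $C$ is a homomorphism into an abelian group. Since $\widetilde{\mathrm{SL}}(2,\mathbb R)$ is perfect, $C=1$.

In one variable, $\exp\big(\frac{i\pi}4(v^2-\partial_v^2)\big)$ acts on the $l$-th Hermite function by $e^{i\pi/4}i^l$. So it is the integral operator with kernel $e^{i\pi/4}(2\pi)^{-1/2}e^{ivw}$. Diagonalizing $B_{x_1}$ and using Lemma 1.1 gives (2.2). ∎

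**Corollary 2.2.**

1. *The extension $\pi$ is unique.*
2. *We have $e^{i\pi\sigma(x_1)/2}=e^{i\pi\sigma/2}$ for all $x_1\in\Omega_1$.*
3. *No extension exists for $V=\mathbb R^{p,q}$ with $p,q\ge2$ and $p+q$ odd.*

*Proof.* The $\mathfrak l$-module $\overline{\mathfrak n}$ is irreducible because $V$ is simple. So $\mathfrak n+\mathfrak l$ and $F_{r_0}$ generate $\mathfrak g$, which gives (1).

Let $R$ be the automorphism of $V$ which is $-1$ on the $\frac12$-eigenspace of $L(c_i)$ and $+1$ on the other eigenspaces. It maps $(x_1,v)$ to $(x_1,v-2v_i)$. By (2.2),
$$\pi(j_i^2)f=e^{i\pi\sigma(x_1)/2}\,f\circ R .$$
Now $\operatorname{Ad}(j_i^2)$ acts on $\mathfrak l$ as conjugation by $R$. Hence the multiplier $e^{i\pi\sigma(x_1)/2}$ commutes with $\rho(L)$, and it is constant. This proves (2).

For $\mathbb R^{p,q}$ with $p,q\ge2$, the orbit contains both $\pm c_1$, and $\sigma(\pm c_1)=\pm(q-p)$. So (2) forces $q-p$ to be even. ∎

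**Lemma 2.3.** *Every smooth vector $f$ of $\pi$ is a smooth function, and $pf\in L^1(\mathcal O)$ for all polynomials $p$. Every function in $C_c^\infty(\mathcal O)$ is a smooth vector.*

*Proof.* Smoothness holds because $L$ is transitive on $\mathcal O$. The action of $\mathfrak n$ shows that $pf\in L^2(\mathcal O)$ for all $p$. Lemma 1.2(3) and the Cauchy–Schwarz inequality then give $pf\in L^1(\mathcal O)$.

For the second claim we may assume, by a partition of unity and translation by $L$, that $f$ is supported in a compact set $S\subseteq\mathcal O'$. By Proposition 2.1, the generator of $F_{r_0}$ acts on $C_c^\infty(\mathcal O')$ as a differential operator. So for $g\in L$ near $1$, the generator of $\operatorname{Ad}(g)F_{r_0}$ preserves the space of smooth functions supported in $S$. These elements span $\overline{\mathfrak n}$. Thus $f$ lies in the domain of all monomials in the generators of a basis of $\mathfrak g$. Such a vector is smooth [Goo69]. ∎

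### 2.2 A functional equation

For a smooth vector $f$ put
$$I(f)=\int_{\mathcal O}f\,d\mu,\qquad \widehat f(a)=I(\pi(n_a)f)=\int_{\mathcal O}e^{i(y|a)}f(y)\,d\mu(y).$$
By Lemma 2.3, $\widehat f$ is smooth and bounded on $V$. The functional $I$ is $K_L$-invariant.

**Proposition 2.4.** *For every smooth vector $f$ and every $a\in V_1^\times$,*
$$\widehat{\pi(j_c)f}(a)=e^{i\pi k\sigma/4}\,\zeta(a)\,\Delta(a)^{-kd/2}\,\widehat f(-a^{-1}).\tag{2.3}$$
*In particular, $\Delta(a)^{-kd/2}\widehat f(-a^{-1})$ is bounded on $V_1^\times$.*

*Proof.* We first show that for all $1\le i\le r_0$ and $t\ne0$,
$$I\big(\pi(n_{tc_i}j_i)f\big)=e^{i\pi\sigma(1+\operatorname{sgn}t)/4}\,|t|^{-kd/2}\,I\big(\pi(n_{-t^{-1}c_i})f\big).\tag{2.4}$$

(a) Let $i=r_0$. Both $f$ and $\pi(j_i)f$ are integrable, so they are integrable on almost every fiber parallel to $W_i$. On such a fiber, (2.2) and the Gaussian integral give
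$$\int_{W_i}e^{\frac{it}2B_{x_1}(v_i,v_i)}\pi(j_i)f\,dv_i=\frac{e^{i\pi\sigma(x_1)(1+\operatorname{sgn}t)/4}}{|t|^{kd/2}}\int_{W_i}e^{-\frac i{2t}B_{x_1}(v_i,v_i)}f\,dv_i .$$
To justify this, diagonalize $B_{x_1}$, insert a Gaussian cut-off on the left, and use dominated convergence on both sides. By Corollary 2.2(2), the phase does not depend on $x_1$. Integrating over the remaining variables and using (1.7) gives (2.4).

(b) For general $i$, there is an automorphism $g\in K_L$ of $V$ with $gc_{r_0}=c_i$ (see [Möl10, Lemma 1.4.2]). It conjugates $E_{r_0},F_{r_0}$ into $E_i,F_i$ and preserves $I$. So (2.4) holds for all $i$.

(c) Let $a=\sum_{l\le k}t_lc_l$. Then $n_aj_c$ is the product of the commuting elements $n_{t_lc_l}j_l$. Applying (2.4) $k$ times gives (2.3).

(d) Let $h\in K_1$ and $h'=j_c^{-1}hj_c$. By (1.5), $h'$ acts on $V$ as $h^{-\#}$. For $a$ as in (c),
$$I\big(\pi(n_{ha}j_c)f\big)=I\big(\pi(n_aj_c)\pi(h')^{-1}f\big),\qquad I\big(\pi(n_{-a^{-1}})\pi(h')^{-1}f\big)=\widehat f\big(-(ha)^{-1}\big).$$
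Since $\zeta$ and $\Delta$ are $K_1$-invariant, (2.3) holds at $ha$. By (1.2) this covers all of $V_1^\times$. ∎

### 2.3 The integral kernel

By Lemma 2.3, for each $x\in\mathcal O$ there is a distribution $K(x,\cdot)$ on $\mathcal O$ with $\mathcal F_{\mathcal O}f(x)=\int K(x,y)f(y)\,d\mu(y)$. For $\epsilon,\eta>0$ and $z\in V_1$ put
$$\Phi^{\epsilon,\eta}(z)=\int_{V_1}e^{-\epsilon|a|-\eta|a^{-1}|}\;e^{-i(b|a)-i(z|a^{-1})}\,\zeta(a)\,\Delta(a)^{-kd/2}\,da .$$
The integral converges absolutely, because $\Delta(a)^{-1}\le|a^{-1}|^k$.

**Theorem 2.5.** *Let $\mathcal O=L\cdot b$ be any non-zero, non-open orbit. For every smooth vector $f$ and every $g\in L$,*
$$\mathcal F_{\mathcal O}f(gb)=(2\pi)^{-kn/r_0}\lim_{\epsilon\downarrow0}\int_{V_1}e^{-\epsilon|a|-i(b|a)}\,\zeta(a)\,\Delta(a)^{-kd/2}\,\widehat f(-ga^{-1})\,da,\tag{2.5}$$
*where each integral converges absolutely. Consequently, as distributions in $y\in\mathcal O$,*
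$$K(gb,y)=(2\pi)^{-kn/r_0}\lim_{\epsilon\downarrow0}\lim_{\eta\downarrow0}\Phi^{\epsilon,\eta}\big(P(c)g^*y\big).\tag{2.6}$$

*Proof.* Let first $g=1$. Put $f_1=\pi(j_c)f$ and $n'=\dim V_{1/2}=k(r_0-k)d$. Define
$$G(x_1)=\phi(x_1)\int_{V_{1/2}}f_1(x_1,v)\,dv\qquad(x_1\in\Omega_1),$$
and $G=0$ elsewhere on $V_1$. By Lemma 2.3, $G\in L^1(V_1)$, and
$$\int_{V_1}e^{i(x_1|a)}G(x_1)\,dx_1=\widehat{f_1}(a)\qquad(a\in V_1).$$

We have $\pi(j)f=\pi(j_{k+1})\cdots\pi(j_{r_0})f_1$. By (2.2), for almost every $x_1$ the function $\pi(j)f(x_1,\cdot)$ is a Fourier transform of the integrable function $f_1(x_1,\cdot)$. Both $\pi(j)f(x_1,\cdot)$ and this Fourier transform are continuous, so we may evaluate at $v=0$. This gives, almost everywhere on $\Omega_1$,
$$\pi(j)f(x_1)=e^{i\pi(r_0-k)\sigma(x_1)/4}\,(2\pi)^{-n'/2}\,\Delta(x_1)^{(r_0-k)d/2}\,\phi(x_1)^{-1}G(x_1).$$

Thus $G$ agrees near $b$ with a continuous function. Its Fourier integral is therefore Abel summable at $b$ to the value of that function (see [SW71, Chapter I, §1]). Since $\Delta(b)=\phi(b)=1$, we obtain
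$$\pi(j)f(b)=e^{i\pi(r_0-k)\sigma/4}(2\pi)^{-n'/2-\dim V_1}\lim_{\epsilon\downarrow0}\int_{V_1}e^{-\epsilon|a|-i(b|a)}\widehat{f_1}(a)\,da .$$
Now insert (2.3), and use $\alpha b=b$ and $n'/2+\dim V_1=kn/r_0$. This gives (2.5) for $g=1$.

For general $g$, (2.1) gives $\mathcal F_{\mathcal O}f(gb)=\chi(g)^{-kd/4}\big(\mathcal F_{\mathcal O}\rho(g^{-1})f\big)(b)$. Moreover $\widehat{\rho(g^{-1})f}(a)=\chi(g)^{kd/4}\widehat f(ga)$. This proves (2.5).

Finally, insert the factor $e^{-\eta|a^{-1}|}$ in (2.5). Dominated convergence and Fubini's theorem yield (2.6). ∎

## 3. The kernel on the minimal orbit

Now let $b=c_1$. Then $\sigma=2d_0-d$, and $\sigma=0$ whenever $m>1$. We identify $V_1$ with $\mathbb R^m$ and write $z=z_0c_1+z'$ with $z'\perp c_1$. We have $\Delta(u)=|u|$ and $u^{-1}=\alpha u/|u|^2$.

### 3.1 Bessel distributions

For $s\in\mathbb C$ put
$$\Theta_s(u)=\zeta(u)\,e^{-iu_0/|u|^2}|u|^{s-m},\qquad \langle\Theta_s,\varphi\rangle=\lim_{\epsilon\downarrow0}\int_{\mathbb R^m}e^{-\epsilon/|u|}\Theta_s(u)\varphi(u)\,du .$$

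**Lemma 3.1.** *Let $\varphi$ be smooth and $O(|u|^{-\lambda})$ at infinity. Then the limit exists and is holomorphic in $\operatorname{Re}s<\lambda$. Uniformly in $\epsilon\le1$ and locally uniformly in $s$, the integrals are bounded by a multiple of $\|\varphi\|_{C^M(|u|\le2)}+\sup_{|u|\ge1}|u|^\lambda|\varphi(u)|$ for some $M$.*

*Proof.* If $\varphi$ vanishes for $|u|\le1$, the integral converges absolutely. If $\varphi$ is supported in $|u|\le2$, substitute $u=a^{-1}$ to get
$$\int e^{-ia_0}\,e^{-\epsilon|a|}\zeta(a)|a|^{-s-m}\varphi(a^{-1})\,da .$$
The $M$-th derivatives of the amplitude are $O(|a|^{-\operatorname{Re}s-m-M})$, uniformly in $\epsilon$. For $M>-\operatorname{Re}s$, integrating by parts $M$ times in $a_0$ gives an absolutely convergent integral. ∎

So $\Theta_s$ is an entire family of tempered distributions. The same is true of its Fourier transform
$$\Phi_s(z)=\int e^{-i(z|u)}\Theta_s(u)\,du .$$
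For $\operatorname{Re}s<0$, Lemma 3.1 shows that $\Phi_s$ is a continuous function of polynomial growth. It depends only on $z_0$ and $|z|$.

For $x=gc_1$ and $y$ in $\mathcal O$, put $z(x,y)=P(c_1)g^*y$. By (1.1) we have $P(x)\alpha y=g\alpha z$. Hence
$$z_0=(x|y),\qquad |z|^2=2(x|y)^2-(P(x)\alpha y\,|\,y),$$
and these two numbers do not depend on $g$. For $m=1$ we simply have $z=(x|y)$.

**Theorem 3.2.** *Let $f$ be a smooth vector and $x\in\mathcal O$. The function*
$$s\mapsto\int_{\mathcal O}\Phi_s(z(x,y))f(y)\,d\mu(y),\qquad\operatorname{Re}s<0,$$
*extends holomorphically to $\operatorname{Re}s<d/2$. Its value at $s=\kappa$ is $(2\pi)^{n/r_0}\mathcal F_{\mathcal O}f(x)$. In this sense,*
$$K(x,y)=(2\pi)^{-n/r_0}\,\Phi_\kappa(z(x,y)).$$

*Proof.* Put $\varphi(u)=\widehat f(-gu)$ for $u\in V_1$. For $\operatorname{Re}s<0$, the integral equals $\langle\Theta_s,\varphi\rangle$ by Fubini's theorem and Lemma 3.1. Proposition 2.4, applied to $\rho(g^{-1})f$, gives $\varphi(u)=O(|u|^{-d/2})$. So Lemma 3.1 provides the continuation. The substitution $a=u^{-1}$, $da=|u|^{-2m}du$ turns the limit in (2.5) into $\langle\Theta_\kappa,\varphi\rangle$. ∎

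### 3.2 Closed formulas

We use the entire functions
$$C_\nu(w)=\sum_{p\ge0}\frac{(-w)^p}{p!\,\Gamma(\nu+p+1)}=w^{-\nu/2}J_\nu(2\sqrt w),$$
$$\mathcal J_s(z)=\sum_{l\ge0}\frac{(|z|/4)^{2l}}{l!\,\Gamma(\frac s2+l+1)}\;C_{\frac{m+s}2+2l-1}\Big(\frac{z_0}2\Big).$$

**Theorem 3.3.** *The following identities hold as functions for $-1<\operatorname{Re}s<0$, and hence as meromorphic families of distributions for all $s$.*

1. *If $\sigma=0$ and $m$ is arbitrary, then*
$$\Phi_s(z)=\frac{\pi^{m/2+1}}{\sin\frac{\pi s}2}\Big(2^s|z|^{-s}\mathcal J_{-s}(z)-2^{-s}\mathcal J_s(z)\Big).\tag{3.1}$$
2. *If $m=1$ and $\sigma$ is arbitrary, then*
$$\Phi_s(z)=\frac{2\pi}{\sin\pi s}\Big(\cos\big(\tfrac{\pi\sigma}4-\tfrac{\pi s}2\operatorname{sgn}z\big)|z|^{-s}C_{-s}(z)-\cos\big(\tfrac{\pi\sigma}4+\tfrac{\pi s}2\big)C_s(z)\Big).\tag{3.2}$$

*Proof.* Let $-1<\operatorname{Re}s<0$. Write $u=t\xi$ with $|\xi|=1$, and put $A=i(z|\xi)$ and $A'=\epsilon+i\xi_0$. The integral over $t$ equals $2(A'/A)^{s/2}K_s(2\sqrt{AA'})$. By the series for $K_s$ (see [Wat44]),
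$$\int_0^\infty e^{-At-A'/t}t^{s-1}dt=\sum_{q\ge0}\frac{(-1)^q}{q!}\Big(\Gamma(s-q)A^{q-s}A'^{\,q}+\Gamma(-s-q)A^qA'^{\,q+s}\Big).\tag{3.3}$$
The right side is dominated by a multiple of $1+|\xi_0|^{\operatorname{Re}s}$, which is integrable on the sphere. So we may put $\epsilon=0$ and integrate term by term.

For $m=1$, multiply (3.3) by $e^{i\pi\sigma\xi/4}$ and sum over $\xi=\pm1$. Since $AA'=-z$, the reflection formula for $\Gamma$ gives (3.2).

Now let $\sigma=0$. For $\operatorname{Re}\nu<1$, a beta integral gives
$$\int_{|\xi|=1}\Gamma(\nu)\big(i(z|\xi)\big)^{-\nu}d\xi=c(\nu)|z|^{-\nu},\qquad c(\nu)=2^\nu\pi^{m/2}\frac{\Gamma(\nu/2)}{\Gamma((m-\nu)/2)} .$$
We have $(-1)^q\Gamma(s-q)A^{q-s}A'^{\,q}=\partial_{z_0}^q\big(\Gamma(s-2q)A^{2q-s}\big)$. The second term of (3.3) is treated in the same way, with the roles of $z$ and $c_1$ interchanged. Therefore
$$\Phi_s(z)=\sum_{q\ge0}\frac1{q!}\Big(c(s-2q)\,\partial_{z_0}^q|z|^{2q-s}+c(-s-2q)\,\partial_t^q|c_1+tz|^{2q+s}\big|_{t=0}\Big).$$
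Taylor's formula gives
$$\frac1{q!}\partial_t^q|c_1+tz|^{2q+s}\big|_{t=0}=\sum_{p+2l=q}\frac{\Gamma(\frac s2+q+1)}{\Gamma(\frac s2+l+1)}\,\frac{(2z_0)^p|z|^{2l}}{p!\,l!}.$$
Likewise, $\frac1{q!}\partial_{z_0}^q|z|^{2q-s}$ is $|z|^{-s}$ times the same sum with $s$ replaced by $-s$. Finally,
$$\Gamma(-\tfrac s2-q)\,\Gamma(\tfrac s2+q+1)=\frac{(-1)^{q+1}\pi}{\sin\frac{\pi s}2},$$
and (3.1) follows. ∎

For euclidean $V$ and for $V=\mathbb R^{p,q}$, formula (3.2) gives the kernels, which were found earlier in [HKMØ12] and [KM11]. In all other cases $\sigma=0$, and the next theorem covers every remaining row of the table. For $m=2$ we identify $V_1$ with $\mathbb C$.

**Theorem 3.4.** *Let $\sigma=0$.*

1. *If $m=1$ and $\kappa=0$, then $\Phi_0(z)=-2\pi Y_0(2\sqrt z)$ for $z>0$, and $\Phi_0(z)=4K_0(2\sqrt{|z|})$ for $z<0$.*
2. *If $m=1$ and $\kappa>0$ is odd, then*
$$\Phi_\kappa=2\pi(-1)^{\frac{\kappa+1}2}\Big(\mathbf 1_{z>0}\,z^{-\kappa/2}J_\kappa(2\sqrt z)-\sum_{p=0}^{\kappa-1}\frac{(-1)^p}{p!}\,\delta^{(\kappa-1-p)}\Big).$$
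3. *If $\kappa=-1$, then $\Phi_{-1}=2\pi^{(m+1)/2}C_{\frac{m-3}2}\big(\frac{z_0+|z|}2\big)$. This equals $2\pi\cos\sqrt{2(z_0+|z|)}$ for $m=2$, and $2\pi^2J_0\big(\sqrt{2(z_0+|z|)}\big)$ for $m=3$.*
4. *If $m=2$ and $\kappa$ is odd, then*
$$\Phi_\kappa=\pi^2(-1)^{\frac{\kappa-1}2}|z|^{-\kappa/2}\big(|J_{-\kappa/2}(\sqrt z)|^2-|J_{\kappa/2}(\sqrt z)|^2\big).$$
*The first term is $|z|^{-\kappa}$ times a smooth function, and $|z|^{-\kappa}$ is defined by analytic continuation.*
5. *If $m=2$ and $\kappa=2l\ge0$, then*
$$\begin{aligned}\Phi_{2l}={}&2\pi^2(-1)^{l+1}\,\mathrm{p.v.}\ |z|^{-l}\operatorname{Re}\big(J_l(\sqrt z)\,\overline{Y_l(\sqrt z)}\big)\\&+4\pi^2(-4)^{l-1}\sum_{p,q=0}^{l-1}\frac{(-1/4)^{p+q}}{p!\,q!}\,\partial_z^{\,l-1-p}\,\partial_{\bar z}^{\,l-1-q}\delta .\end{aligned}$$
*Here the principal value is the limit of the integrals over $|z|>\epsilon$.*
6. *If $m=4$ and $\kappa=0$, then with $w=\sqrt{z_0+i|z'|}$,*
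$$\Phi_0=-\frac{2\pi^3}{|z'|}\operatorname{Im}\Big(w\big(J_1(w)\overline{Y_0(w)}+Y_1(w)\overline{J_0(w)}\big)\Big).$$

*Proof.* For $\kappa<m$, formula (3.1) is locally dominated by an integrable function when $s$ is near $\kappa$. So in these cases it suffices to compute $\Phi_\kappa$ for $z\ne0$.

(1) and (2). For $\sigma=0$, formula (3.2) reads
$$\Phi_s=\frac\pi{\sin\frac{\pi s}2}\big(|z|^{-s}C_{-s}(z)-C_s(z)\big).$$
Letting $s\to0$ gives (1). For (2), write
$$|z|^{-s}C_{-s}(z)=\sum_{p\ge0}\frac{(-1)^pz_+^{p-s}+z_-^{p-s}}{p!\,\Gamma(p-s+1)} .$$
At $\nu=-q-1$, the distribution $z_\pm^\nu/\Gamma(\nu+1)$ equals $(\pm1)^q\delta^{(q)}$ (see [GS64]). So at $s=\kappa$ the terms with $p<\kappa$ give the derivatives of $\delta$. The other terms add up to $-\operatorname{sgn}(z)C_\kappa(z)$.

(3) By the duplication formula,
$$\mathcal J_{-1}-\frac{|z|}4\mathcal J_1=\frac1{\sqrt\pi}\sum_{p,q\ge0}\frac{(-z_0/2)^p(-|z|/2)^q}{p!\,q!\,\Gamma(\frac{m-1}2+p+q)}=\frac1{\sqrt\pi}\,C_{\frac{m-3}2}\Big(\frac{z_0+|z|}2\Big).$$

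(4) For $m=2$ we have $\mathcal J_s(z)=C_{s/2}(z/4)\,C_{s/2}(\bar z/4)$. Indeed, comparing the coefficients of $z^p\bar z^q$ gives the Chu–Vandermonde identity. Hence, for real $s$ and $z\ne0$,
$$\Phi_s=\frac{\pi^2|z|^{-s/2}}{\sin\frac{\pi s}2}\big(|J_{-s/2}(\sqrt z)|^2-|J_{s/2}(\sqrt z)|^2\big).\tag{3.4}$$
On $\mathbb R^2$ the family $|z|^{-s}$ has no pole at odd $s$, so (4) follows.

(5) Insert $J_{-\nu}=\cos(\pi\nu)J_\nu-\sin(\pi\nu)Y_\nu$ in (3.4) and let $s\to2l$. This gives the formula for $z\ne0$.

To find the behaviour at $0$, put $s=2l+2\eta$ and expand
$$|z|^{-s}\mathcal J_{-s}(z)=\sum_{p,q\ge0}\frac{(-1/4)^{p+q}\,z^p\bar z^q|z|^{-s}}{p!\,q!\,\Gamma(p+1-\frac s2)\,\Gamma(q+1-\frac s2)} .$$
There are three kinds of terms.

- The terms with $p,q\ge l$, together with the term $\mathcal J_s$ in (3.1), converge in $L^1_{\rm loc}$ as $\eta\to0$.
- Suppose exactly one of $p,q$ is less than $l$. Then one gamma factor cancels the zero of the sine. The integral of $z^p\bar z^q$ against a test function over the circle of radius $t$, with respect to the angle, is $O(t^{2l})$. So these terms converge to their principal values.
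- Suppose $p,q<l$, and put $p'=l-1-p$ and $q'=l-1-q$. The gamma factors contribute $(-1)^{p'+q'}p'!\,q'!\,\eta^2$ to leading order, and the sine contributes $((-1)^l\pi\eta)^{-1}$. Moreover,
$$z^p\bar z^q|z|^{-s}=-\frac\pi\eta\,\frac{(-1)^{p'+q'}}{p'!\,q'!}\,\partial_z^{p'}\partial_{\bar z}^{q'}\delta+O(1).$$
Multiplying these factors with $\pi^22^s$ gives the stated sum.

(6) Indicate the dimension by a superscript. For $z\ne0$, formula (3.1) gives $\Phi_{-s}=|z|^s\Phi_s$. Termwise differentiation at fixed $z_0$ gives
$$\Phi^{(m+2)}_s=-\frac{2\pi}{|z'|}\,\frac{\partial}{\partial|z'|}\Phi^{(m)}_{s-2} .$$
By (5), $\Phi^{(2)}_{-2}=2\pi^2\operatorname{Re}\big(wJ_1(w)\,\overline{wY_1(w)}\big)$. Now use $(wJ_1)'=wJ_0$, $(wY_1)'=wY_0$ and $\partial w/\partial|z'|=i/(2w)$. ∎

**Example 3.5.** Let $V=\mathrm{Sym}(N,\mathbb R)$. Then $\sigma=1$ and $\kappa=-\frac12$, and (3.2) gives $\Phi_\kappa(z)=2\sqrt\pi\cos(2\sqrt z)$ for $z>0$. The measure $\mu$ is the image of $2^{(N-1)/2}d\xi$ under the map $\xi\mapsto\xi\xi^t$ on $\mathbb R^N$. So $\mathcal F_{\mathcal O}$ has the kernel $\pi^{-N/2}\cos(2\,\xi\cdot\xi')$ on even functions. This is the rescaled Fourier transform, with the correct unitary constant.

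**Remark.** The integrals $\Phi_s$ also describe the inversion in the complementary series of $\mathrm O(m+1,1)$ (see [GV06]), which is the case $r_0=1$ of [HKM14]. Formula (3.1) evaluates them for every $m$. The function (3.4) is the known Bessel function of $\mathrm{SL}(2,\mathbb C)$ (see [BM03]).

### 3.3 Local integrability

**Theorem 3.6.** *On the minimal orbit, the kernel $K$ is locally integrable on $\mathcal O\times\mathcal O$ if and only if $V$ is euclidean or $d<4m$.*

*Proof.* For euclidean $V$ the kernel is locally integrable by [HKMØ12]. So let $V$ be non-euclidean. Since $K(gc_1,y)=K(c_1,g^*y)$, it suffices to study $K(c_1,\cdot)$. Put $z(y)=P(c_1)y$. Note that $d<4m$ is equivalent to $\kappa<m$.

(a) Let $\kappa<m$. By the table, $\sigma=0$ and $\kappa\le1$. Choose $s_0$ with
$$\max(\kappa,0)<s_0<\min(m,d/2,2).$$
Let $0\le f\in C_c^\infty(\mathcal O)$. Write $|z|^{-s_0}=\Gamma(s_0/2)^{-1}\int_0^\infty t^{s_0/2-1}e^{-t|z|^2}dt$, and express each Gaussian as a Fourier integral. Tonelli's theorem gives
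$$\int_{\mathcal O}|z(y)|^{-s_0}f(y)\,d\mu(y)\le\mathrm{const}\int_{V_1}|u|^{s_0-m}|\widehat f(u)|\,du .$$
The right side is finite, because $\widehat f(u)=O(|u|^{-d/2})$ on $V_1$.

By (3.1), $|\Phi_s(z)|\le\mathrm{const}\cdot|z|^{-s_0}$ for bounded $z$, locally uniformly in the strip $-2<\operatorname{Re}s<s_0$. At the removable singularity $s=0$ this follows from the maximum principle. Hence $s\mapsto\Phi_s(z(\cdot))$ is holomorphic on this strip with values in $L^1_{\rm loc}(\mathcal O)$. By Theorem 3.2, $K(c_1,\cdot)$ is locally integrable.

(b) Let $\kappa\ge m$. We first show that $\Phi_\kappa$ is not integrable near $0$. Otherwise $\psi\Phi_\kappa\in L^1$ for some $\psi\in C_c^\infty(\mathbb R^m)$ with $\psi(0)=1$. Its inverse Fourier transform is $\Theta_\kappa*\varphi$, where $\varphi$ is a Schwartz function of integral $1$. This convolution would tend to $0$ at infinity.

However, $\Theta_\kappa(u-w)/\Theta_\kappa(u)\to1$ as $|u|\to\infty$ for each $w$. After splitting off a compactly supported part of $\Theta_\kappa$, dominated convergence gives $(\Theta_\kappa*\varphi)(u)/\Theta_\kappa(u)\to1$. Since $|\Theta_\kappa(u)|=|u|^{\kappa-m}\ge1$ for $|u|\ge1$, this is a contradiction.

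Next we find a point $y\in\mathcal O$ with $z(y)=0$ at which $z$ is a submersion. For $v\in V_{12}$, formula (1.3) with $c_2$ in place of $c$ gives
$$y(v)=\exp(2\,v\Box c_2)c_2=c_2+v+c_1v^2\in\mathcal O,\qquad z(y(v))=c_1v^2 .$$
By the table, $m\le2$. For $m=1$, the map $v\mapsto c_1v^2$ is a non-degenerate real quadratic form of type $(d_0,d-d_0)$, so it is indefinite. For $m=2$, it is a non-degenerate complex quadratic form in $d/2\ge4$ variables. In both cases there is a non-zero isotropic vector $v$, and the form is a submersion there.

Near $y(v)$, the pull-backs $z^*\Phi_s$ form an entire family of distributions. By Theorem 3.2, $K(c_1,\cdot)=(2\pi)^{-n/r_0}z^*\Phi_\kappa$ there. A submersion is locally a projection, so this distribution is not locally integrable. ∎

The representation on the minimal orbit is a highest or lowest weight representation exactly when $V$ is euclidean. Comparing Theorem 3.6 with the table, we obtain the answer to the second question.

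**Corollary 3.7.** *If $m=1$ and $\mathfrak g_{\mathbb C}$ is not of type $A$, then $K$ is locally integrable if and only if $\pi$ is a highest or lowest weight representation. For non-euclidean $V$, the kernel is locally integrable exactly when $\mathfrak g$ is isomorphic to one of*
$$\mathfrak{sl}(2N,\mathbb R),\quad\mathfrak{sl}(2N,\mathbb C),\quad\mathfrak{sl}(2N,\mathbb H),\quad\mathfrak{sp}(N,\mathbb C),\quad\mathfrak{sp}(N,N),\quad\mathfrak{so}(7,\mathbb C).$$
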